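\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Mutually unbiased bases without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Winnie-the-Pooh conjecture predicts that $\mathfrak{sl}_d(\mathbb{C})$ is an orthogonal direct sum of Cartan subalgebras only when $d$ is a prime power; this would impose the same restriction on complete sets of mutually unbiased bases (MUBs).
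We show that the restriction fails for $\mathfrak{sl}_d$ in every odd characteristic, and that almost every dimension $d$ admits $d+1$ MUBs over some finite field.
A variant of our construction works in characteristic zero and gives four pairwise orthogonal Cartan subalgebras of $\mathfrak{sl}_6(\mathbb{C})$, where only three were known.
Thus, the Lie-algebraic form of Zauner's conjecture on MUBs in dimension six is false.
\end{abstract}

\section{Introduction}

Fix a field $F$ and an integer $d\geq2$ such that $2d\neq0$ in $F$.
We identify an ordered basis of $F^d$ with the invertible matrix $B$ that has the basis vectors as its columns.
The traceless matrices that are diagonalized by $B$ form a Cartan subalgebra $\mathfrak{h}(B)$ of the Lie algebra $\mathfrak{sl}_d(F)$, and when $F=\mathbb{C}$, every Cartan subalgebra arises in this way.
Orthogonality in $\mathfrak{sl}_d(F)$ refers to the Killing form $2d\tr(XY)$.
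Two kinds of fields come with a \textit{conjugation}: $\mathbb{C}$ has the usual one, and $\mathbb{F}_{q^2}$ has $\overline{a}=a^q$.
For these fields, $B^*$ is the conjugate transpose of $B$.
We write $[d]:=\{1,\ldots,d\}$, we let $e_1,\ldots,e_d$ be the columns of the identity matrix $I$, and we write $\mathbf{1}$ and $J$ for the all-ones vector and matrix.

\begin{definition}
\label{defn:unbiased}
Bases $A$ and $B$ of $F^d$ are \textbf{unbiased} if
\[
(A^{-1}B)_{jl}\,(B^{-1}A)_{lj}=\frac1d
\qquad\text{for all }j,l\in[d].
\]
A collection of pairwise unbiased bases is said to
\begin{itemize}
\item[(a)]
be \textbf{complete} if it has $d+1$ members, and
\item[(b)]
consist of \textbf{MUBs} if $F$ has a conjugation and every member satisfies $B^*B=I$.
\end{itemize}
\end{definition}

For $F=\mathbb{C}$, part (b) recovers the \textit{mutually unbiased bases} of quantum information theory.
Complete sets of complex MUBs exist when $d$ is a prime power~\cite{WoottersF:89}, and they are expected not to exist otherwise; see~\cite{McNultyW:26} for a survey and~\cite{CardenesT:26} for recent lower bounds.
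The definition without orthonormality belongs to Lie theory.
Indeed, $A$ and $B$ are unbiased exactly when $\mathfrak{h}(A)\perp\mathfrak{h}(B)$, and a complete set splits $\mathfrak{sl}_d(F)$ into a direct sum of pairwise orthogonal Cartan subalgebras, known as an \textit{orthogonal decomposition}~\cite{BoykinSTW:07,BondalZ:15}.
The \textit{Winnie-the-Pooh conjecture} of Kostrikin, Kostrikin and Ufnarovskii~\cite{KostrikinKU:81} asserts that $\mathfrak{sl}_d(\mathbb{C})$ has such a decomposition only if $d$ is a prime power.
The problem in positive characteristic was raised by Kostrikin and Tiep~\cite{KostrikinT:94} and taken up in~\cite{SriwongsaZ:18,MeemarkS:24}, while MUBs over finite fields were studied in~\cite{McConnellST:21}.
To our knowledge, every complete set found so far, over any field, has prime power dimension.

In the first exceptional dimension $d=6$, tensor products give three MUBs.
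Zauner~\cite{Zauner:99} conjectured that $\mathbb{C}^6$ does not contain four, and a computer-assisted proof was recently announced~\cite{OpenAI:26}.
This does not decide whether three is also the largest number of pairwise orthogonal Cartan subalgebras of $\mathfrak{sl}_6(\mathbb{C})$; the problem of finding that number appears in~\cite{BondalZ:15,SriwongsaZ:18}.
Three is the maximum for subalgebras spanned by monomial matrices (see~\cite{KostrikinT:94} and Theorem~5.6 in~\cite{BoykinSTW:07}).
The nearest approach to four that we know of is due to McConnell, Spencer and Tahir~\cite{McConnellST:21}, who found three generalized MUBs along with four vectors of a fourth, over finite fields and over a number field.

In this paper, we show that neither restriction survives without a positive definite inner product.
Our starting point is an idea of Iverson and Mixon~\cite{IversonM:25}, who construct $d^2$ equiangular lines by rescaling one entry of each column of a modular Hadamard matrix.
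Over $\mathbb{C}$, their construction needs $d=8$, but in characteristic $p$, it only needs $d\equiv8\bmod p$.
In Section~2, we use this idea to construct complete sets whenever $d\equiv4\bmod p$.
In Section~3, a matrix-valued variant yields four pairwise orthogonal Cartan subalgebras of $\mathfrak{sl}_6(\mathbb{C})$.
Section~4 gives examples and discusses the Winnie-the-Pooh conjecture over $\mathbb{C}$, which we do not resolve.

\section{A modular construction}

Our first result extends the five MUBs in $\mathbb{C}^4$ to an infinite family in each odd characteristic.

\begin{theorem}
\label{thm:complete}
Suppose that $d=4$ in $F$, and that $F$ contains a square root $\ii$ of $-1$.
Let $H\in F^{d\times d}$ be any matrix with entries $\pm1$ such that $H^\top H=dI$; for instance, one may take $H=J-2I$.
Then the standard basis and the bases
\[
B_m:=\tfrac12D_mH,
\qquad
D_m:=I+(\ii-1)e_me_m^\top,
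\qquad
m\in[d]
\]
form a complete set.
If $F=\mathbb{F}_{q^2}$ with $q\equiv3\bmod4$, then this set consists of MUBs.
\end{theorem}

The columns of $2B_m$ are the entrywise products of $\mathbf{1}+ze_m$ with the columns of $H$, where $z=\ii-1$.
These are the vectors of~\cite{IversonM:25} with a different value of $z$, and the same shape was used for complex equiangular lines by Jedwab and Wiebe~\cite{JedwabW:15}.
One can think of them as translations and modulations of the seed $(\ii,1,\ldots,1)$, in the way that Alltop~\cite{Alltop:80} translates and modulates a cubic phase.
The residue $4$ is especially convenient, since the well-known modular Hadamard matrix $J-2I$ (see~\cite{LeeS:14}) is then available in every order we need.
We begin by computing the transition matrices.

\begin{lemma}
\label{lem:transition}
In the setting of Theorem~\ref{thm:complete}, take $m\neq n$ and $j,l\in[d]$, and put $\alpha:=H_{mj}H_{ml}$ and $\beta:=H_{nj}H_{nl}$.
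Then
\[
(B_m^{-1}B_n)_{jl}
=\frac12\cdot\left\{
\begin{array}{rl}
1&\text{if }~j=l,\\
-\alpha&\text{if }~j\neq l~\text{ and }~\alpha=\beta,\\
-\ii\alpha&\text{if }~j\neq l~\text{ and }~\alpha=-\beta.
\end{array}
\right.
\]
\end{lemma}

\begin{proof}
Since $H^\top H=4I$, we have $B_m^{-1}=\frac12H^\top D_m^{-1}$.
Also,
\[
D_m^{-1}D_n=I-(1+\ii)e_me_m^\top-(1-\ii)e_ne_n^\top,
\]
and therefore
\[
(B_m^{-1}B_n)_{jl}=\delta_{jl}-\tfrac14\big[(1+\ii)\alpha+(1-\ii)\beta\big].
\]
The bracket equals $2\alpha$ when $\alpha=\beta$, and it equals $2\ii\alpha$ when $\alpha=-\beta$.
Finally, $j=l$ forces $\alpha=\beta=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The matrix $J-2I$ is admissible, since it is symmetric with entries $\pm1$ and its square is $(d-4)J+4I=dI$.
For any admissible $H$, the basis $B_m$ is unbiased to $I$, because
\[
(B_m)_{jl}(B_m^{-1})_{lj}=\tfrac14(D_m)_{jj}H_{jl}\cdot H_{jl}(D_m)_{jj}^{-1}=\tfrac14=\tfrac1d.
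\]
Now take $m\neq n$.
Exchanging $(m,j)$ with $(n,l)$ in Lemma~\ref{lem:transition} exchanges $\alpha$ with $\beta$.
In the three cases of that lemma, the product $(B_m^{-1}B_n)_{jl}(B_n^{-1}B_m)_{lj}$ is then
\[
\tfrac14,\qquad\tfrac14\alpha\beta,\qquad-\tfrac14\alpha\beta,
\]
respectively, and each time this equals $\frac14=\frac1d$.
For the last claim, $q\equiv3\bmod4$ gives $\overline{\ii}=-\ii$, so that $D_m^*=D_m^{-1}$ and $B_m^*=B_m^{-1}$.
\end{proof}

To pass to Lie algebras, we use the following standard fact~\cite{BoykinSTW:07,BondalZ:15}.
We include a proof that covers all of our fields.

\begin{lemma}
\label{lem:dictionary}
Bases $A$ and $B$ of $F^d$ are unbiased if and only if $\mathfrak{h}(A)\perp\mathfrak{h}(B)$.
The subalgebras arising from a complete set form an orthogonal decomposition of $\mathfrak{sl}_d(F)$.
\end{lemma}

\begin{proof}
Put $M_{jl}:=(A^{-1}B)_{jl}(B^{-1}A)_{lj}$.
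Every row and column of $M$ sums to $1$, and
\[
\tr\big(A\diag(u)A^{-1}\cdot B\diag(v)B^{-1}\big)=u^\top Mv.
\]
Since $F^d=F\mathbf{1}\oplus\mathbf{1}^\perp$, this vanishes for all $u,v\in\mathbf{1}^\perp$ exactly when $M=\frac1dJ$.
The same splitting shows that the trace form is nondegenerate on each $\mathfrak{h}(B)$, so an orthogonal sum of such subalgebras is direct.
For a complete set, the sum has dimension $(d+1)(d-1)=\dim\mathfrak{sl}_d(F)$.
\end{proof}

\begin{corollary}
\label{cor:OD}
For every odd prime $p$ and every $d\geq4$ with $d\equiv4\bmod p$, the Lie algebra $\mathfrak{sl}_d$ has an orthogonal decomposition over $\mathbb{F}_p(\ii)$ and all of its extensions.
Consequently:
\begin{itemize}
\item[(a)]
in each odd characteristic, the Winnie-the-Pooh conjecture fails for infinitely many $d$, and
\item[(b)]
if $d>4$ and $d-4$ is not a power of $2$, then $\mathfrak{sl}_d$ has an orthogonal decomposition over some finite field whose characteristic does not divide $2d$.
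\end{itemize}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:complete} with Lemma~\ref{lem:dictionary}.
For (a), take $d=4+2pk$ with $k\geq1$ odd; then $d\equiv2\bmod4$ and $d>2$, so $d$ is not a prime power.
For (b), let $p$ be an odd prime factor of $d-4$.
\end{proof}

Requiring orthonormal bases costs only a set of dimensions of density zero.

\begin{corollary}
\label{cor:MUB}
If $d>4$ and a prime $p\equiv3\bmod4$ divides $d-4$, then there exist $d+1$ MUBs in $\mathbb{F}_{p^2}^d$.
Such a prime exists for all but $O(N/\sqrt{\log N})$ of the dimensions $d\leq N$.
\end{corollary}

\begin{proof}
The first claim is a case of Theorem~\ref{thm:complete}.
If $d-4$ has no prime factor $p\equiv3\bmod4$, then it is a sum of two squares.
By Landau's theorem~\cite{Landau:08}, only $O(N/\sqrt{\log N})$ positive integers up to $N$ are sums of two squares.
\end{proof}

One might try to avoid the congruence by replacing $\ii$ with another scalar, or by allowing more general entries in $H$.
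This fails even for two of the bases.

\begin{proposition}
\label{prop:converse}
Suppose $d\geq4$, let $H$ be any basis of $F^d$ that is unbiased to $I$, and put $D_m:=I+(w-1)e_me_m^\top$ for some $w\in F^\times$.
If $D_1H$ and $D_2H$ are unbiased, then $w^2=-1$ and $d=4$ in $F$.
\end{proposition}

\begin{proof}
By assumption, $(H^{-1})_{jm}=(dH_{mj})^{-1}$.
For $j\neq l$, the matrix $T:=H^{-1}D_1^{-1}D_2H$ therefore satisfies
\[
dT_{jl}=(w^{-1}-1)\frac{H_{1l}}{H_{1j}}+(w-1)\frac{H_{2l}}{H_{2j}},
\qquad
d(T^{-1})_{lj}=(w-1)\frac{H_{1j}}{H_{1l}}+(w^{-1}-1)\frac{H_{2j}}{H_{2l}}.
\]
Put $\rho_j:=H_{2j}/H_{1j}$.
Multiplying, we find that every ratio $\theta=\rho_l/\rho_j$ with $j\neq l$ solves
\begin{equation}
\label{eq:quadratic}
(2-w-w^{-1})(2-w\theta-w^{-1}\theta^{-1})=d.
\end{equation}
Since $d\neq0$, this amounts to a quadratic equation in $\theta$ whose roots have product $w^{-2}$.
Taking $j=1$ shows that two of $\rho_2,\rho_3,\rho_4$ coincide, and so the roots are $1$ and $w^{-2}$.
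The first two rows of $H$ are not proportional, so some ratio $\theta$ differs from $1$.
Its inverse is also a ratio, whence $\theta=\theta^{-1}=w^{-2}$ and $w^2=-1$.
Now \eqref{eq:quadratic} with $\theta=1$ reads $4=d$.
\end{proof}

\section{Four bases in dimension six}

Theorem~\ref{thm:complete} says nothing about $d=6$, since $6-4$ has no odd prime factor.
For this dimension, we again translate and modulate a seed, but we take the seed to be a function from $\mathbb{Z}/3\mathbb{Z}$ to the $2\times2$ matrices.
Our seed has four essential parameters, and they must satisfy five equations.
After Section~2, one would expect the extra equation to single out a characteristic.
Instead, there is a solution in every admissible characteristic, including zero.

In this section, $F$ is algebraically closed with $\operatorname{char}F\neq2,3$, and the indices $x,j,l,m$ belong to $\mathbb{Z}/3\mathbb{Z}$.
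Fix square roots $\ii$ and $\sqrt3$ of $-1$ and $3$, along with a primitive cube root of unity $\omega$.
Let $r_x=\omega^xr_0$ be the three cube roots of $4$.
They avoid $0$, $1$ and $-2$, and they satisfy
\begin{equation}
\label{eq:symmetric}
\prod_x(a+br_x)=a^3+4b^3,
\qquad
\sum_xr_x^k=0\quad\text{whenever }3\nmid k.
\end{equation}
In particular, $\prod_x(r_x+2)=12$, so we may select $s_x\in F^\times$ with
\[
s_x^2=\frac{r_x+2}{4},
\qquad
s_0s_1s_2=\frac{\sqrt3}{4}.
\]
Now define
\[
c_x:=\frac{s_x(r_x-1)}{\sqrt3},
\qquad
u_x:=c_x+\ii s_x,
\qquad
w_x:=-\frac{\sqrt3}{2s_x}\Big(\frac{r_x}{r_x+2}+\ii\Big).
\]
Lemma~\ref{lem:identities} below gives $u_0u_1u_2=w_0w_1w_2=1$, which allows us to select $f_x,g_x\in F^\times$ with
\[
\frac{f_{x+2}}{f_{x+1}}=u_x,
\qquad
g_x^3=w_x,
\qquad
g_0g_1g_2=1.
\]

\begin{theorem}
\label{thm:six}
Put
\[
U_x:=
\begin{bmatrix}f_x&0\\0&f_x^{-1}\end{bmatrix}
\begin{bmatrix}1&1\\1&-1\end{bmatrix}
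\begin{bmatrix}g_x&0\\0&g_x^{-1}\end{bmatrix},
\qquad
B_m:=
\begin{bmatrix}
U_m&U_m&U_m\\
U_{m+1}&\omega U_{m+1}&\omega^2U_{m+1}\\
U_{m+2}&\omega^2U_{m+2}&\omega U_{m+2}
\end{bmatrix}.
\]
Then $I,B_0,B_1,B_2$ are pairwise unbiased bases of $F^6$.
In particular, $\mathfrak{sl}_6(\mathbb{C})$ contains four pairwise orthogonal Cartan subalgebras.
\end{theorem}

The block structure has precedents in the unitary setting.
Zauner~\cite{Zauner:99} obtained triples of MUBs by block diagonalizing Hadamard matrices with circulant blocks, and Sz\"oll\H{o}si~\cite{Szollosi:10} found a two-parameter family of such matrices of order six.
Our transition matrices have the same shape as his, but their entries are not unimodular.
Raynal, L\"u and Englert~\cite{RaynalLE:11} used the standard basis and three cyclically permuted bases with $2\times2$ blocks to obtain four orthonormal bases that are nearly unbiased.
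The exact solution above rests on the following identities.

\begin{lemma}
\label{lem:identities}
The scalars $s_x,c_x,u_x,w_x$ are nonzero, and they satisfy
\begin{itemize}
\item[(a)]
$c_x^2+s_x^2=1$ and $\sum_xc_x^2=\sum_xs_x^2=\frac32$,
\item[(b)]
$u_0u_1u_2=w_0w_1w_2=1$,
\item[(c)]
$w_x-w_x^{-1}=-\ii\sqrt3/s_x$, and
\item[(d)]
$\sum_xw_x/c_x=\sum_xw_x^{-1}/c_x=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $s_x,c_x\neq0$ since $r_x\neq-2,1$, while $u_x,w_x\neq0$ will follow from (b).
By expanding, one checks that $r^3=4$ implies
\begin{equation}
\label{eq:cubic}
(r+2)(r-1)^2=3(2-r),
\qquad
(r+2)^3=3\big(r^2+(r+2)^2\big),
\qquad
(r+2)^2(r-1)=3r^2.
\end{equation}
The first of these gives $c_x^2=(2-r_x)/4$, and then (a) follows from $\sum_xr_x=0$.
For (b), we apply the product formula in~\eqref{eq:symmetric}:
\[
\prod_xu_x=\frac{s_0s_1s_2}{3\sqrt3}\Big((-1+\ii\sqrt3)^3+4\Big)=\frac{8+4}{12}=1,
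\]
\[
\prod_xw_x=-\frac{3\sqrt3}{8s_0s_1s_2}\cdot\frac{(2\ii)^3+4(1+\ii)^3}{12}=-\frac32\cdot\frac{-8}{12}=1.
\]
Next, the second identity in~\eqref{eq:cubic} says that
$\frac{3}{4s_x^2}\big(\frac{r_x^2}{(r_x+2)^2}+1\big)=1$.
Hence
\[
w_x^{\pm1}=-\frac{\sqrt3}{2s_x}\Big(\frac{r_x}{r_x+2}\pm\ii\Big),
\]
which proves (c).
Finally, the third identity in~\eqref{eq:cubic} gives
\[
\frac{w_x^{\pm1}}{c_x}
=-\frac{6\big(r_x\pm\ii(r_x+2)\big)}{(r_x+2)^2(r_x-1)}
=-2(1\pm\ii)r_x^{-1}\mp4\ii\,r_x^{-2},
\]
and this sums to zero by~\eqref{eq:symmetric}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
The $(x,j)$ block of $B_m$ is $\omega^{xj}U_{x+m}$.
Thus $B_m$ is invertible, and the $(j,x)$ block of its inverse is $\frac13\omega^{-xj}U_{x+m}^{-1}$.
Since $(U_x)_{ab}(U_x^{-1})_{ba}=\frac12$ for all $a,b\in[2]$, each $B_m$ is unbiased to $I$.

Every remaining pair has the form $\{B_m,B_{m+1}\}$.
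Put $S_x:=U_{x+1}^{-1}U_{x+2}$ and $h_x:=g_{x+2}/g_{x+1}$.
From $g_0g_1g_2=1$, we get
\begin{equation}
\label{eq:h}
h_0h_1h_2=1,
\qquad
\frac{h_{x+1}}{h_{x+2}}=\frac{g_x^2}{g_{x+1}g_{x+2}}=w_x.
\end{equation}
Lemma~\ref{lem:identities}(a) gives $u_x^{-1}=c_x-\ii s_x$, and so
\[
\frac12
\begin{bmatrix}1&1\\1&-1\end{bmatrix}
\begin{bmatrix}u_x&0\\0&u_x^{-1}\end{bmatrix}
\begin{bmatrix}1&1\\1&-1\end{bmatrix}
=\begin{bmatrix}c_x&\ii s_x\\\ii s_x&c_x\end{bmatrix}.
\]
Multiplying by $\diag(g_{x+1}^{-1},g_{x+1})$ on the left and by $\diag(g_{x+2},g_{x+2}^{-1})$ on the right, we obtain
\[
S_x=\begin{bmatrix}c_xh_x&\ii s_xg_x\\\ii s_xg_x^{-1}&c_xh_x^{-1}\end{bmatrix},
\qquad
S_x^{-1}=\begin{bmatrix}c_xh_x^{-1}&-\ii s_xg_x\\-\ii s_xg_x^{-1}&c_xh_x\end{bmatrix}.
\]
With $k:=l-j$, the $(j,l)$ block of $B_m^{-1}B_{m+1}$ and the $(l,j)$ block of $B_{m+1}^{-1}B_m$ are
\[
\frac{\omega^{(1-m)k}}{3}\sum_x\omega^{kx}S_x
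\qquad\text{and}\qquad
\frac{\omega^{-(1-m)k}}{3}\sum_x\omega^{-kx}S_x^{-1}.
\]
The $(a,b)$ entry of the first times the $(b,a)$ entry of the second equals
\[
\frac19\sum_{t\in\{0,\pm1\}}\omega^{kt}R_{ab}(t),
\qquad
R_{ab}(t):=\sum_x(S_{x+t})_{ab}(S_x^{-1})_{ba}.
\]
This is $\frac16$ as soon as $R_{ab}(0)=\frac32$ and $R_{ab}(\pm1)=0$.
The formulas for $S_x^{\pm1}$ show that $R_{22}(t)=R_{11}(-t)$ and $R_{21}(t)=R_{12}(-t)$, which leaves two cases.

\medskip
\noindent
\textbf{Case I:} $(a,b)=(1,1)$.
Here $R_{11}(0)=\sum_xc_x^2=\frac32$.
By~\eqref{eq:h} and Lemma~\ref{lem:identities}(d),
\[
R_{11}(\pm1)
=\sum_xc_{x+1}c_{x+2}\Big(\frac{h_{x+2}}{h_{x+1}}\Big)^{\pm1}
=c_0c_1c_2\sum_x\frac{w_x^{\mp1}}{c_x}
=0.
\]

\medskip
\noindent
\textbf{Case II:} $(a,b)=(1,2)$.
Here $R_{12}(0)=\sum_xs_x^2=\frac32$, and
\[
R_{12}(\pm1)
=\sum_xs_{x+1}s_{x+2}\Big(\frac{g_{x+2}}{g_{x+1}}\Big)^{\pm1}
=s_0s_1s_2\sum_x\frac{h_x^{\pm1}}{s_x}.
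\]
By Lemma~\ref{lem:identities}(c) and~\eqref{eq:h}, the last sum telescopes:
\[
-\ii\sqrt3\sum_x\frac{h_x^{\pm1}}{s_x}
=\sum_xh_x^{\pm1}\Big(\frac{h_{x+1}}{h_{x+2}}-\frac{h_{x+2}}{h_{x+1}}\Big)
=\pm\sum_x\big(h_{x+2}^{\mp2}-h_{x+1}^{\mp2}\big)
=0.
\]

\medskip
Thus the four bases are pairwise unbiased, and Lemma~\ref{lem:dictionary} gives the Cartan subalgebras.
\end{proof}

Brierley and Weigert~\cite{BrierleyW:10} considered ruling out four MUBs in $\mathbb{C}^6$ by a Gr\"obner basis computation, which would succeed if the defining real equations had no complex solution.
Their computations ran out of memory.
Theorem~\ref{thm:six} shows that no such computation can succeed.
To state this precisely, write the $m$th unknown basis as $X_m+\ii Y_m$ for $m\in[4]$, and put
\[
P_{mn}:=X_m^\top X_n+Y_m^\top Y_n,
\qquad
Q_{mn}:=X_m^\top Y_n-Y_m^\top X_n.
\]
Then quadruples of MUBs in $\mathbb{C}^6$ are the real solutions of
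\begin{equation}
\label{eq:system}
P_{mm}=I,
\qquad
Q_{mm}=0,
\qquad
(P_{mn})_{ab}^2+(Q_{mn})_{ab}^2=\tfrac16
\quad(m\neq n,\ a,b\in[6]).
\end{equation}

\begin{corollary}
\label{cor:Nullstellensatz}
The system~\eqref{eq:system} has a complex solution.
In particular, the ideal generated by its equations does not contain $1$.
\end{corollary}

\begin{proof}
Let $A_1,\ldots,A_4$ be the bases in Theorem~\ref{thm:six}, and define complex matrices $X_m$ and $Y_m$ by $X_m+\ii Y_m=A_m$ and $X_m-\ii Y_m=(A_m^{-1})^\top$.
Then
\[
P_{mn}+\ii Q_{mn}=A_m^{-1}A_n,
\qquad
P_{mn}-\ii Q_{mn}=(A_n^{-1}A_m)^\top.
\]
For $m=n$, both matrices equal $I$.
For $m\neq n$, their entrywise product is $\frac16J$.
\end{proof}

\section{Examples and discussion}

The dimensions $d\leq30$ that are not prime powers appear below, each with the characteristic $p$ supplied by Corollary~\ref{cor:OD}.
Bold entries indicate that Corollary~\ref{cor:MUB} also gives a complete set of MUBs.
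\[
\begin{array}{c|ccccccccccccc}
d&6&10&12&14&15&18&20&21&22&24&26&28&30\\\hline
p&-&\mathbf{3}&-&5&\mathbf{11}&\mathbf{7}&-&17&\mathbf{3}&5&\mathbf{11}&\mathbf{3}&13
\end{array}
\]

\begin{example}
Starting from $\mathbf{1}\in\mathbb{F}_9^{10}$, negate coordinate $j$ and then multiply coordinate $m$ by $\ii$.
For fixed $m$, the ten resulting vectors form an orthonormal basis.
These ten bases and the standard basis are $11$ MUBs.
The same recipe works in $\mathbb{F}_9^d$ whenever $d\equiv1\bmod3$.

Saniga, Planat and Rosu~\cite{SanigaPR:04} conjectured that complete sets of complex MUBs fail to exist whenever projective planes of order $d$ do.
Over $\mathbb{F}_9$, this is false for infinitely many $d$.
Indeed, there is no projective plane of order $10$~\cite{LamTS:89}.
Furthermore, every $d\equiv22\bmod24$ is $1\bmod3$ and $6\bmod8$.
Such a $d$ is $2\bmod4$ and is not a sum of two squares, so the Bruck--Ryser theorem~\cite{BruckR:49} excludes a plane of order $d$.
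\end{example}

\begin{example}
In Theorem~\ref{thm:six}, take $F=\mathbb{C}$, $\omega=e^{2\pi\ii/3}$ and $r_0>0$, and use principal square roots.
Then
\begin{align*}
(u_0,u_1,u_2)&\approx(0.321+0.947\ii,\ -1.138+0.816\ii,\ -0.580+0.416\ii),\\
(w_0,w_1,w_2)&\approx(-0.405-0.914\ii,\ -1.288-1.978\ii,\ -0.231-0.355\ii).
\end{align*}
This does not conflict with~\cite{OpenAI:26}.
In fact, no change of coordinates and rescaling of vectors turns the bases of Theorem~\ref{thm:six} into MUBs, whether over $\mathbb{C}$ or over a finite field.
Suppose otherwise.
Put $\sigma:=\diag(1,-1)$, let $\Pi_x$ be the projection onto the $x$th pair of coordinates, and let $Z_m$ be block diagonal with $x$th block $U_{x+m}\sigma U_{x+m}^{-1}$.
Each of these operators is diagonal in one of the four bases, with eigenvalues in $\{0,\pm1\}$, and so it becomes self-adjoint.
Since $\Pi_x$ commutes with $Z_1$, conjugation then fixes
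\[
\tr(\Pi_xZ_1Z_2)=\tr(\sigma S_x\sigma S_x^{-1})=2c_x^2-2s_x^2=-r_x,
\]
and hence it fixes $\omega=r_1/r_0$.
On the other hand, $\omega$ is a ratio $T_{ab}T_{a'b'}/(T_{ab'}T_{a'b})$ of entries of the transition matrix $T=B_0$.
Such ratios are unaffected by rescaling, and they have norm $1$ for MUBs.
Thus $\omega^2=\omega\overline{\omega}=1$, a contradiction.
\end{example}

Our results limit the ways in which the Winnie-the-Pooh conjecture could be proved.
For $d=6$, one cannot proceed by showing that a fourth subalgebra is already impossible.
For any $d$ in Corollary~\ref{cor:OD}(b), a proof must break down modulo each odd prime factor of $d-4$, even though these primes do not divide $2d$.
Relatedly, Kostrikin and Tiep asked whether an orthogonal decomposition of $\mathfrak{sl}_d$ over an algebraically closed field of characteristic not dividing $d$ implies one over $\mathbb{C}$ (see page~54 of~\cite{KostrikinT:94}, as reported in~\cite{MeemarkS:24}).
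By Corollary~\ref{cor:OD}, the answer is no unless $\mathfrak{sl}_d(\mathbb{C})$ has an orthogonal decomposition for every $d>4$ such that $d-4$ is not a power of $2$.
In particular, a positive answer is incompatible with the Winnie-the-Pooh conjecture.
Several questions remain in the dimensions that Theorem~\ref{thm:complete} misses.

\begin{problem}
Do there exist\ldots
\begin{itemize}
\item[(a)]
\ldots five pairwise orthogonal Cartan subalgebras of $\mathfrak{sl}_6(\mathbb{C})$?
\item[(b)]
\ldots four MUBs in $\mathbb{F}_{q^2}^6$ for some prime power $q$?
\item[(c)]
\ldots complete sets over finite fields in all of the dimensions $2^k+4$?
\end{itemize}
\end{problem}

\end{document}
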